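# Canonical formulas without commutativity, integrality or potency, and strictness of the substructural hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili, Galatos and Spada axiomatised all varieties of $k$-potent, commutative, integral residuated lattices by canonical formulas. We extend the method to a class that includes all integral varieties and all varieties with locally finite monoid reducts. Our formulas have a conjugation depth. Depth $n-1$ suffices for axioms at level $\mathcal N_n$ of the substructural hierarchy, and this is optimal for every odd $n\ge3$. We also prove that the hierarchy is strict without exchange, which answers a question of Jeřábek.

## 1. Background and results

A residuated lattice $(B,\wedge,\vee,\cdot,\backslash,/,1)$ is a lattice and a monoid in which $xy\le z\iff y\le x\backslash z\iff x\le z/y$. Everything below holds with or without an additional constant $0$. A formula $\varphi$ is *valid* if $1\le\varphi$ holds identically. Pointed varieties correspond to axiomatic extensions of the full Lambek calculus $\mathsf{FL}$ [7]. *Integral* means $x\le1$, and *$k$-potent* means $x^k=x^{k+1}$. Two sets of formulas are *equivalent over* a variety $\mathsf V$ if they define the same subvariety of $\mathsf V$.

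The *substructural hierarchy* of Ciabattoni, Galatos and Terui [4] starts with the set $\mathcal P_0=\mathcal N_0$ of variables.

- $\mathcal P_{n+1}$ is the closure of $\mathcal P_n\cup\mathcal N_n\cup\{1\}$ under $\vee$ and $\cdot$.
- $\mathcal N_{n+1}$ is the closure of $\mathcal P_n\cup\mathcal N_n\cup\{0\}$ under $\wedge$ and the maps $\psi\mapsto\chi\backslash\psi$ and $\psi\mapsto\psi/\chi$, for $\chi\in\mathcal P_{n+1}$.

We use the normal forms of [4, Lemma 3.3]. In residuated lattices, a $\mathcal P_{n+1}$ formula equals a join of products of $\mathcal N_n$ formulas. An $\mathcal N_{n+1}$ formula equals a meet of formulas $W\backslash Z/W'$, where $W,W'$ are products of $\mathcal N_n$ formulas and $Z\in\mathcal P_n\cup\{0\}$. Products may be empty.

### 1.1 Previous results

Bezhanishvili, Galatos and Spada [1] proved that every formula is equivalent to finitely many canonical formulas over the $k$-potent, commutative, integral residuated lattices. Each canonical formula describes the product and join of a finite subdirectly irreducible algebra $A$ fully, and its other operations partially. It fails in $B$ exactly when this structure embeds in a subdirectly irreducible quotient of $B$. Dropping integrality and dropping commutativity are among the problems listed at the end of [1]. I know of no subsequent extension of this theorem.

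It follows from [1] that these varieties have $\mathcal N_3$ axioms. Jeřábek [11] strengthened this consequence: every axiomatic extension of the commutative calculus $\mathsf{FL_e}$ has $\mathcal N_3$ axioms. His Problem 4.1 asks whether all axiomatic extensions of $\mathsf{FL}$ are $\mathcal N_k$-axiomatisable for some fixed $k$. To my knowledge this has remained open.

### 1.2 The formulas

Let $A$ be a finite residuated lattice and $D\subseteq\{\wedge,\vee,\cdot,\backslash,/\}\times A^2$. Call $D$ *full* if it contains all triples $(\cdot,a,b)$ and $(\vee,a,b)$.

Take a variable $X_a$ for each $a\in A$, except that in the pointed case $X_0$ is the constant $0$. The *diagram* of $(A,D)$ consists of the following conditions, where an equation counts as two inequalities:
$$X_1=1,\qquad X_a\le X_b\ \ (a\le b),\qquad X_aX_b\le X_{ab}\ \ (a,b\in A),$$
$$X_a*X_b=X_{a*b}\quad\bigl((*,a,b)\in D\bigr).$$

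A *$D$-embedding* is an order embedding $h:A\to B$, preserving $0$ if present, such that $X_a\mapsto h(a)$ satisfies the diagram. For full $D$, it is a $(\cdot,\vee,1)$-embedding that preserves the specified meets and residuals, as in [1].

Let $t\le t'$ range over the diagram, and put
$$\Gamma=1\wedge\bigwedge\bigl((t\backslash t')\wedge(t'/t)\bigr),$$
$$\Box f=f\wedge\bigwedge_{a\in A}\Bigl[\bigl(X_a\backslash(fX_a)\bigr)\wedge\bigl((X_af)/X_a\bigr)\wedge\bigl((f\backslash X_a)\backslash X_a\bigr)\wedge\bigl(X_a/(X_a/f)\bigr)\Bigr].$$
For $k\ge2$ set
$$\Gamma_{0,k}=\Gamma^k,\qquad \Gamma_{d+1,k}=(\Box\Gamma_{d,k})^k .$$
A *pattern* is a triple $(A,D,s)$ with $s\in A$ and $1\not\le s$. Its **canonical formula of depth $d$** and exponent $k$ is
$$\gamma_{d,k}(A,D,s)=\Gamma_{d,k}\backslash X_s .$$
The pattern and the formula are *full* if $D$ is.

### 1.3 New results

Consider two conditions on a variety $\mathsf V$.

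- **(W)** Every infinite sequence $m_0,m_1,\dots$ in a finitely generated submonoid of a member of $\mathsf V$ has indices $i<j$ with $m_j\le m_i$.
- **(LF)** Every finitely generated submonoid of a member of $\mathsf V$ is finite.

Clearly (LF) implies (W). Applying (LF) to a free algebra gives a number $K\ge2$ with $\mathsf V\models(x\wedge1)^K=(x\wedge1)^{K+1}$. By Lemma 1 below, all integral varieties satisfy (W). All $k$-potent varieties that are integral *or* commutative satisfy (LF).

**Theorem A.** *Let $\mathsf V$ satisfy (W), and let $\varphi\in\mathcal P_n\cup\mathcal N_n$ with $n\ge1$. There are finitely many patterns $(A_i,D_i,s_i)$ and an exponent $k$ such that the following are equivalent for all $B\in\mathsf V$:*

1. *$B\not\models\varphi$;*
2. *some $A_i$ has a $D_i$-embedding into a quotient of $B$;*
3. *$B\not\models\gamma_{n-1,k}(A_i,D_i,s_i)$ for some $i$.*

*Under (LF), the patterns can be taken full, with $k=K$.*

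Thus canonical formulas axiomatise every subvariety of $\mathsf V$ relative to $\mathsf V$, and they preserve finite axiomatisability.

When the idempotents below $1$ are central, the theorem of [1] holds in its original form, with a refutation criterion for each individual formula. Put
$$\delta(A,D)=\Gamma^K\backslash\Delta,\qquad\Delta=\bigvee_{a\not\le b}\bigl(1\wedge(X_a\backslash X_b)\bigr).$$

**Theorem B.** *Let $\mathsf V$ satisfy (LF) and $(x\wedge1)^Ky=y(x\wedge1)^K$. Let $A$ be finite and nontrivial with $1$ join irreducible, and let $D$ be full. Then $A$ is subdirectly irreducible, and $B\in\mathsf V$ refutes $\delta(A,D)$ if and only if $A$ has a $D$-embedding into a subdirectly irreducible quotient of $B$. Every formula is equivalent over $\mathsf V$ to finitely many such $\delta(A,D)$.*

Without centrality, neither bounded depth nor an individual refutation criterion is possible. Let $\mathsf U$ be the variety of distributive, integral, $2$-potent residuated lattices, with $0\le x$ in the pointed case.

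**Theorem C.** *Let $\mathsf V$ be any variety containing $\mathsf U$.*

1. *For each odd $n\ge3$, some $\mathcal N_n$ formula is not equivalent over $\mathsf V$ to any set of canonical formulas of depth less than $n-1$.*
2. *No set of formulas is refuted in exactly those $B\in\mathsf V$ that have a subdirectly irreducible quotient containing the three-element Łukasiewicz chain as a subalgebra.*

Finally, enumerate the classes $\mathcal P_2,\mathcal N_2,\mathcal P_3,\mathcal N_3,\dots$ as $\mathcal H_0,\mathcal H_1,\mathcal H_2,\dots$. Thus $\mathcal H_{2j}=\mathcal P_{j+2}$ and $\mathcal H_{2j+1}=\mathcal N_{j+2}$.

**Theorem D.** *For every $m\ge1$ there is a formula $\varphi_m\in\mathcal H_m$, in at most two variables, that is not equivalent to any subset of $\mathcal H_0\cup\dots\cup\mathcal H_{m-1}$ over any variety $\mathsf V\supseteq\mathsf U$.*

So Jeřábek's question has a negative answer. The hierarchy is strict at every level from the second on, even in the presence of weakening, distributivity and $2$-potency.

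## 2. Finite algebras

**Lemma 1.** *(W) holds in integral varieties, and in commutative varieties satisfying $x^p\le x^q$ for some $p>q\ge0$. (LF) holds in $k$-potent varieties that are integral, or commutative, or satisfy $xyx=xxy$. It also holds in idempotent varieties.*

*Proof.* In an integral algebra, inserting factors can only decrease a product, so (W) follows from Higman's lemma [9]. In the commutative case, pass to a subsequence in which the exponent of each generator is either constant, or nondecreasing, at least $q$ and constant modulo $p-q$. This subsequence is nonincreasing.

Commutativity and $xyx=xxy$ each allow us to collect all occurrences of a generator, so with $k$-potency they give (LF). Idempotent monoids are locally finite by the Green–Rees theorem [8].

For the $k$-potent integral case, use induction on the number of generators $g_1,\dots,g_r$. Choose $\ell$ such that every word omitting a generator has the value of some word shorter than $\ell$. Let $w$ be a shortest word with a given value. Then each factor of $w$ of length $\ell$ contains all the generators. If $|w|\ge\ell rk$, then $(g_1\cdots g_r)^k$ is a scattered subword of $w$, and $w$ is a scattered subword of $(g_1\cdots g_r)^{|w|}$. So $w$ has the value $(g_1\cdots g_r)^k$. Hence there are finitely many values. ∎

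The next lemma adapts constructions of Blok and van Alten [2, 3]; the use of regular languages follows Horčík [10]. We need the theorem of Ehrenfeucht, Haussler and Rozenberg [6]: a language over a finite alphabet is regular if it is upward closed under a well-quasi-order compatible with concatenation.

**Lemma 2.** *Let $\mathsf V$ satisfy (W), let $B\in\mathsf V$, and let $S\subseteq B$ be finite and contain the constants. There are a finite residuated lattice $A$, a set $D$, and a $D$-embedding $h:A\to B$ such that $S\subseteq h[A]$ and*
$$h(a),\ h(b),\ h(a)*h(b)\in S\quad\Longrightarrow\quad(*,a,b)\in D .$$
*Under (LF), $D$ can be taken full.*

*Proof.* Let $M$ be the submonoid generated by $S$. By (W), every nonempty subset of $M$ has a finite cofinal subset, and hence has a join in $B$. Put $t=\bigvee M$. Then $1\le t=t^2$. For any $c\in B$, the element $z=t\backslash c/t$ satisfies
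$$z\le c,\qquad tz=zt=z. \tag{1}$$
Indeed $z\le tzt\le c$, and $t(tzt)t\le c$ gives $tzt\le z$. In both cases below, $D$ is the set of all triples that $h$ preserves.

*Assume (LF).* The set $R$ of nonempty joins of elements of $M$ is a finite $(\cdot,\vee,1)$-subalgebra of $B$. Take $c=\bigwedge M$ in (1), and let $o=z^K$. Then $o$ is idempotent and $to=ot=o$. For $r\in R$ we have $o\le r\le t$, so $o=oo\le ro\le to=o$. Similarly $or=o$.

Thus $A=R\cup\{o\}$ is a finite lattice whose product preserves all joins, including the empty one. So it is residuated. Let $h$ be the inclusion. Meets and residuals are greatest solutions of inequalities involving only $\cdot$ and $\le$. Therefore $h$ preserves them whenever their values in $B$ lie in $A$.

*Assume only (W).* For $u,w\in M$ and $s\in S$, define the *basic set*
$$C(u,s,w)=\{m\in M:umw\le s\}.$$
Order the words over $S$ by the reverse of the order of their values. This is a well-quasi-order compatible with concatenation. So the language of words with value at most $s$ is regular, and it has finitely many two-sided quotients. Hence there are finitely many basic sets.

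Let $A$ be the family of their intersections, including $M$, with closure operator $\mathrm{cl}$. For $Y\subseteq M$ we have
$$\{m:Ym\subseteq C(u,s,w)\}=\bigcap_{y\in Y}C(uy,s,w),$$
and symmetrically. Hence $\mathrm{cl}$ is a nucleus on the powerset of $M$, and $A$ is a residuated lattice [7, Chapter 3]. Its meet and residuals are those of the powerset. Its product, join and unit are $\mathrm{cl}(YZ)$, $\mathrm{cl}(Y\cup Z)$ and $\mathrm{cl}\{1\}$.

For $s\in S$ put $\hat s=C(1,s,1)$. Members of $A$ are downsets, so $\hat s=\mathrm{cl}\{s\}$. Interpret $0$ as $\hat0$. If $a,b,a*b\in S$, then $\hat a*\hat b=\widehat{a*b}$. This is immediate for meet and residuals. For product and join, the inclusion $\subseteq$ is clear. The reverse inclusion holds because $ab\in\hat a\hat b$, and because a basic set containing $a$ and $b$ contains $a\vee b$.

Put $h(Y)=\bigvee Y$ for nonempty $Y\in A$, so that $h(\hat s)=s$. If $\emptyset\in A$, put $h(\emptyset)=z$, where $c$ in (1) is the meet of the other values of $h$. Then $h$ is monotone, and for all $Y\in A$,
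$$Y\subseteq C(u,s,w)\iff u\,h(Y)\,w\le s.$$
For $Y=\emptyset$ this uses $uzw\le tzt=z\le s$. It follows that $h$ reflects the order. Finally, $h(Y)h(Z)\le h(\mathrm{cl}(YZ))$. This follows from distributivity over joins when $Y$ and $Z$ are nonempty, and from (1) otherwise. ∎

## 3. The transfer lemma

Let $\Sigma$ be a set of formulas and $v$ a valuation in $A$. Call $(A,D,v)$ *$\Sigma$-adequate* if $(*,v(\alpha),v(\beta))\in D$ whenever $\alpha*\beta\in\Sigma$. Write $\psi^v$ for the result of replacing each variable $p$ of $\psi$ by $X_{v(p)}$.

The next lemma is a noncommutative counterpart of the extension-variable argument in [11]. The first two terms in the bracket defining $\Box$ are the usual conjugates [7]. The two double residuals are what allow us to conjugate by the $X_a$ alone.

**Lemma 3.** *Let $\varphi\in\mathcal P_n\cup\mathcal N_n$ with $n\ge1$. There is a finite set $\Sigma$ such that, for each $\Sigma$-adequate $(A,D,v)$ and all sufficiently large $k$, every residuated lattice satisfies*
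$$\Gamma_{n-1,k}\cdot\varphi^v\le X_{v(\varphi)}.$$

*Proof.* Work in the free residuated lattice on the variables $X_a$. Put $F_{-1}=\{1\}$ and $F_j=\{\Gamma_{j,k}:k\ge2\}$ for $j\ge0$.

The operator $\Box$ is monotone. So the elements $\Gamma_{j,k}\le1$ decrease with $k$, and $\Gamma_{j,2k}\le\Gamma_{j,k}^2$. Thus the product of two members of $F_j$ lies above a member of $F_j$. Also, for $f\in F_{j-1}$ there is $g\in F_j$ with $g\le\Box f\le f$; for $j=0$ this uses $\Box1=1$. For every $X=X_a$, this $g$ satisfies
$$gX\le Xf,\qquad Xg\le fX,\qquad g(X/f)\le X,\qquad(f\backslash X)g\le X. \tag{2}$$

Write $u\preceq_j^\ell w$ if $fu\le w$ for some $f\in F_j$, and $u\preceq^r_jw$ if $uf\le w$ for some $f\in F_j$. These are preorders, and they grow with $j$. Let $\equiv^\ell_j$ and $\equiv_j^r$ be the associated equivalences. The preorder $\preceq^\ell_j$ is compatible with $\wedge$ and $\vee$, and with the maps $u\mapsto uz$ and $u\mapsto u/z$. For $j\ge0$, every inequality of the diagram holds for both preorders. We also have four implications.

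- **(a)** $u\preceq^\ell_{j-1}w$ implies $Xu\preceq_j^\ell Xw$. Indeed $gXu\le Xfu\le Xw$.
- **(b)** $u\preceq^\ell_{j-1}w$ implies $X\backslash u\preceq^\ell_jX\backslash w$. Indeed $Xg(X\backslash u)\le fX(X\backslash u)\le fu\le w$.
- **(c)** $u\preceq^r_{j-1}w$ implies $X/w\preceq^\ell_jX/u$. Indeed $uf\le w$ gives $(X/w)u\le X/f$, so $g(X/w)u\le X$ by (2).
- **(d)** $u\preceq^r_jw$ implies $w\backslash z\preceq^\ell_ju\backslash z$. Indeed $uf\le w$ gives $uf(w\backslash z)\le z$.

Call $\psi$ *left $j$-tame* if there is a finite $\Sigma$ such that $\psi^v\equiv^\ell_jX_{v(\psi)}$ for all $\Sigma$-adequate $(A,D,v)$. Define *right $j$-tame* likewise, and say *$j$-tame* if both hold. These properties are unchanged if $\psi$ is replaced by a formula equal to it in all residuated lattices. Variables and $0$ are $(-1)$-tame, and $1$ is $0$-tame.

For $j\ge0$ the following rules hold, as do their mirror images. In each row, the stated tameness of $\alpha$ and $\beta$ makes the compound formula left $j$-tame.

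| Rule | $\alpha$ | $\beta$ | Compound |
|---|---|---|---|
| R1 | left $j$ | left $j$ | $\alpha\wedge\beta$, $\alpha\vee\beta$ |
| R2 | left $j$ | left $j-1$ | $\alpha\beta$ |
| R3 | left $j$ | right $j-1$ | $\alpha/\beta$ |
| R4 | left $j-1$ | right $j$ | $\beta\backslash\alpha$ |

To prove them, take the union of the two sets $\Sigma$ and add the compound formula. R1 is then immediate. With $a=v(\alpha)$ and $b=v(\beta)$, the other rules follow from
$$\begin{aligned}
\alpha^v\beta^v&\equiv^\ell_jX_a\beta^v\equiv^\ell_jX_aX_b\equiv^\ell_jX_{ab}&&\text{by (a)},\\
\alpha^v/\beta^v&\equiv^\ell_jX_a/\beta^v\equiv^\ell_jX_a/X_b\equiv^\ell_jX_{a/b}&&\text{by (c)},\\
\beta^v\backslash\alpha^v&\equiv^\ell_jX_b\backslash\alpha^v\equiv^\ell_jX_b\backslash X_a\equiv^\ell_jX_{b\backslash a}&&\text{by (d), (b)}.
\end{aligned}$$

We show by induction on $n\ge0$ that all formulas of $\mathcal P_n\cup\mathcal N_n$ are $(n-1)$-tame. The case $n=0$ is clear. Assume the claim for $n$.

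A product of $\mathcal N_n$ formulas, bracketed to the left, is left $n$-tame by R2. Bracketed to the right, it is right $n$-tame. By R1 and the normal form, all $\mathcal P_{n+1}$ formulas are $n$-tame.

Now consider a conjunct $W\backslash Z/W'$ of an $\mathcal N_{n+1}$ normal form, with $W'=\chi_1\cdots\chi_r$. It equals
$$(\cdots((W\backslash Z)/\chi_r)/\cdots)/\chi_1 .$$
Here $Z$ and the $\chi_i$ are $(n-1)$-tame, and $W$ is $n$-tame. So the conjunct is left $n$-tame, by R4 and repeated use of R3. Symmetrically, it is right $n$-tame. R1 completes the induction.

In particular $\varphi^v\preceq^\ell_{n-1}X_{v(\varphi)}$, which proves the lemma. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Take $\Sigma$ from Lemma 3, and enlarge it to a finite subformula-closed set containing $\varphi$. Let $\Pi$ be the set of patterns $(A,D,v(\varphi))$, up to isomorphism, for which $(A,D,v)$ is $\Sigma$-adequate. Under (LF), keep only the full patterns.

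Suppose a valuation $w$ refutes $\varphi$ in $B\in\mathsf V$. Apply Lemma 2 to $w[\Sigma]$ together with the constants. Put $v(p)=h^{-1}(w(p))$ for the variables $p\in\Sigma$. By induction, $h(v(\psi))=w(\psi)$ for all $\psi\in\Sigma$, and $(A,D,v)$ is $\Sigma$-adequate. Also $1\not\le v(\varphi)$. So some pattern of $\Pi$ embeds in $B$.

The statement that a given finite $A$ has a $D$-embedding into $B$ is a first-order sentence about $B$. By compactness, there are finitely many $(A_i,D_i,s_i)\in\Pi$ such that one of them embeds in each member of $\mathsf V$ that refutes $\varphi$. This gives (1)⇒(2). Fix a witnessing valuation $v_i$ for each, and choose $k$ large enough in Lemma 3 for all $i$.

For (2)⇒(3), let $h$ be a $D_i$-embedding into a quotient of $B$. Under $X_a\mapsto h(a)$ we have $\Gamma=1$, hence $\Gamma_{n-1,k}=1\not\le h(s_i)$. So the canonical formula fails in the quotient, and therefore in $B$.

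For (3)⇒(1), suppose $B\models\varphi$. Then $B$ satisfies $1\le\varphi^{v_i}$, so by Lemma 3 it satisfies $\Gamma_{n-1,k}\le X_{s_i}$.

Under (LF), choose $k\ge K$. Then $\Gamma_{d,k}=\Gamma_{d,K}$ holds in $\mathsf V$, by induction on $d$. ∎

**Remark.** Fullness cannot be required under (W) alone. Consider the negative cone $\mathbb Z^-$ of the integers, which is commutative and integral and satisfies $x\backslash x^2=x$. Let $(A,D,s)$ be full, and let $o$ be the least element of $A$. In $\mathbb Z^-$ we have $\Gamma\le X_o\backslash X_o^2=X_o$, so $\Gamma_{d,k}\le\Gamma^2\le\Gamma X_o\le X_s$. Thus $\mathbb Z^-$ validates every full canonical formula.

**Proof of Theorem B.** This part follows the method of [1]. A nontrivial congruence of a residuated lattice identifies $1$ with some element $x<1$. In $A$ there is a greatest element $c<1$. So every nontrivial congruence contains $(c,1)$, and $A$ is subdirectly irreducible.

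We use the standard fact that a central idempotent $e\le1$ defines a congruence $\theta_e=\{(x,y):ex=ey\}$. It is the congruence of the normal filter ${\uparrow}e$ [7, Chapter 3].

First, $1$ is join irreducible in every subdirectly irreducible $C\in\mathsf V$. Suppose $a\vee b=1$ with $a,b<1$. Then $1=(a\vee b)^{2K}\le a^K\vee b^K$, so $x=a^Kx\vee b^Kx$ for all $x$. Hence the nontrivial congruences $\theta_{a^K}$ and $\theta_{b^K}$ have trivial intersection, a contradiction.

Consequently, a $D$-embedding of $A$ into such a $C$ makes $\Gamma=1$ and $\Delta<1$. So it refutes $\delta(A,D)$ in $C$, and $\delta(A,D)$ fails in every algebra having $C$ as a quotient.

Conversely, suppose $e=\Gamma^K\not\le\Delta$ under some valuation in $B$. In $B/\theta_e$ we have $\Gamma=1$ and $\Delta<1$. The same then holds in some subdirectly irreducible quotient. There $\Gamma=1$ says that the diagram holds, and $\Delta<1$ implies that the assignment reflects the order. So it is a $D$-embedding.

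Finally, given $\varphi$, let $\Sigma$ be its set of subformulas. Consider all $(A,D)$ as in the theorem that admit a $\Sigma$-adequate $v$ with $1\not\le v(\varphi)$. A $D$-embedding transports this refutation of $\varphi$, by induction on subformulas. Conversely, if $B\not\models\varphi$, then some subdirectly irreducible quotient $C$ refutes $\varphi$. As in the proof of Theorem A, Lemma 2 gives a full, adequate $(A,D,v)$ that refutes $\varphi$ and embeds in $C$. Its unit is join irreducible because that of $C$ is. So $\varphi$ is equivalent over $\mathsf V$ to the set of these $\delta(A,D)$, and by compactness to a finite subset. ∎

## 5. Path algebras

For $m\ge0$, we define algebras $L_\infty$, $L_m$ and $L_m^+$ from the respective sets of *points*
$$T=\tfrac12\mathbb Z,\qquad T=\tfrac12\mathbb Z\cap[0,m],\qquad T=\tfrac12\mathbb Z\cap[-\tfrac12,m+\tfrac12].$$
Integer points are *vertices*. A non-integer point $p$ is an *edge* if both its endpoints $p\pm\frac12$ lie in $T$, and a *cap* otherwise. Only $L_m^+$ has caps.

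The elements of the algebra are the sets $Y\subseteq T$ that contain, with each vertex $i$, those points $i\pm\frac12$ that lie in $T$. The lattice operations are intersection and union. Put $1=T$ and $0=\emptyset$. At a vertex or cap $p$, let $p\in YZ$ if and only if $p\in Y\cap Z$. At an edge $p$, let
$$p\in YZ\iff(p-\tfrac12\in Y\text{ and }p\in Z)\ \text{ or }\ (p\in Y\text{ and }p+\tfrac12\in Z).$$

The set $YZ$ is again an element, $YZ\subseteq Y\cap Z$, and $T$ is a unit. At an edge, the product is multiplication of the Boolean matrices
$$\begin{pmatrix}[p-\frac12\in Y]&[p\in Y]\\0&[p+\frac12\in Y]\end{pmatrix},$$
where $[\cdot]$ denotes truth value. So the product is associative. It preserves arbitrary unions, and hence is residuated.

For every $k\ge2$, the power $Y^k$ is obtained from $Y$ by deleting the edges with no endpoint in $Y$. Thus all these algebras belong to $\mathsf U$, and
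$$p\in Y,\ p\notin Y^2\quad\Longrightarrow\quad p\text{ is an edge with no endpoint in }Y. \tag{3}$$

Let $\langle p\rangle$ be the least element containing $p$. Since $p\in Z/W$ if and only if $\langle p\rangle W\subseteq Z$, we obtain two rules.

- **(E)** An edge $p$ lies in $Z/W$ if and only if $p+\frac12\in W$ implies $p\in Z$.
- **(V)** A vertex $i$ lies in $Z/W$ if and only if $q\in W$ implies $q\in Z$ for each of the following points $q$: the vertex $i$, the point $i+\frac12$ if it is an edge, and any cap adjacent to $i$.

In (V), the condition from an edge $i-\frac12$ is omitted because it follows from the condition at $i$. The rules for $W\backslash Z$ are the mirror images. Note also that an element containing every vertex equals $1$, and that integer translations are automorphisms of $L_\infty$.

Let $E$ be the set of edges of $L_\infty$. Then $E^2=\emptyset$ and $\emptyset/E=E\backslash\emptyset=E$. So $\mathbf C=\{\emptyset,E,1\}$ is a subalgebra of $L_\infty$. It is the three-element Łukasiewicz chain.

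### Formulas that measure length

The *mirror image* $\xi'$ of a formula $\xi$ is obtained by reversing products and interchanging $u\backslash w$ with $w/u$. With two variables $x,y$, define
$$\begin{aligned}
\mathsf a(\xi)&=x^2/(x\xi),\\
\mathsf b(\xi)&=\bigl(y/(x\xi)\bigr)\wedge(y/x^2)\wedge\bigl(x/(y/x)\bigr),\\
\mathsf c(\xi)&=(\xi'x\xi)\backslash x^2 .
\end{aligned}$$
If $\xi\in\mathcal P_n\cup\mathcal N_n$ with $n\ge1$, all three belong to $\mathcal N_{n+1}$.

Fix one of the algebras $L_m$, $L_m^+$, and identify formulas with their values. Call $\xi$ a *positive $j$-test* if, for every valuation and every vertex $i\notin x$,
$$i\in\xi\ \Longrightarrow\ i+j\le m.$$
Define a *negative $j$-test* in the same way, with $i\notin\xi$ in place of $i\in\xi$. The reflection $p\mapsto m-p$ reverses products. So the mirror image of a test gives the conclusion $i-j\ge0$.

**Lemma 4.**

1. *If $\beta$ is a positive $j$-test, then every vertex $i\notin\mathsf a(\beta)$ satisfies $i+j+1\le m$. In particular, $\mathsf a(\beta)$ is a negative $(j+1)$-test.*
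2. *If $\alpha$ is a negative $j$-test, then $\mathsf b(\alpha)$ is a positive $(j+1)$-test.*
3. *If $\beta$ is a positive $j$-test and $m\le2j$, then $\mathsf c(\beta)$ is valid.*

*Proof.* (1) Some point $q$ listed in (V) lies in $x\beta\subseteq x$ but not in $x^2$. By (3), $q=i+\frac12$ is an edge and $i,i+1\notin x$. Now $q\in x\beta$ forces $i+1\in\beta$. Apply the test at $i+1$.

(2) Let $i\notin x$ and $i\in\mathsf b(\alpha)$. The third conjunct gives $i\notin y/x$. So some point $q$ listed in (V) lies in $x$ but not in $y$. The second conjunct gives $q\notin x^2$. By (3), $q=i+\frac12$ is an edge and $i+1\notin x$. The first conjunct gives $q\notin x\alpha$, so $i+1\notin\alpha$. Apply the test at $i+1$.

(3) A refutation gives a point $q\in\beta'x\beta$ outside $x^2$. By (3), $q=i+\frac12$ is an edge with $i,i+1\notin x$. The matrix product then forces $i\in\beta'$ and $i+1\in\beta$. So $i\ge j$ and $i+1+j\le m$, which gives $m\ge2j+1$. ∎

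Put $\alpha_0=x$, $\beta_0=1$, $\alpha_{j+1}=\mathsf a(\beta_j)$ and $\beta_{j+1}=\mathsf b(\alpha_j)$. Every formula is a $0$-test of both kinds. So $\alpha_j$ is a negative $j$-test and $\beta_j$ is a positive $j$-test. For $j\ge1$ both lie in $\mathcal N_{j+1}$. Define
$$\varphi_{2j}=\alpha_j'\vee\alpha_j\quad(j\ge1),\qquad\varphi_{2j+1}=\mathsf c(\beta_j)\quad(j\ge0).$$

**Lemma 5.** *For $m\ge1$, the formula $\varphi_m$ belongs to $\mathcal H_m$, holds in $L^+_{m-1}$, and fails in $\mathbf C$. For even $j\ge2$, some $\eta_j\in\mathcal N_{j+1}$ holds in $L_{2j}$ and fails in $\mathbf C$.*

*Proof.* Membership in $\mathcal H_m$ follows from the levels just computed. In $L^+_{2j-1}$, a vertex $i\notin\varphi_{2j}$ would satisfy $j\le i\le j-1$, by Lemma 4(1) and its mirror image. So $\varphi_{2j}$ is valid there. Lemma 4(3) treats $\varphi_{2j+1}$.

In $\mathbf C$, take $x=E$ and $y=\emptyset$. Mirror images have equal values, since $\mathbf C$ is commutative. If $\xi=1$, then $\mathsf a(\xi)=\mathsf c(\xi)=E$. If $\xi=E$, then $\mathsf b(\xi)=1$. Hence $\alpha_j=E$, $\beta_j=1$ and $\varphi_m=E\ne1$.

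The algebra $L_{2j}$ has no caps, so by (V) the formula $y/x\in\mathcal N_1$ is a negative $1$-test there. Apply $\mathsf b,\mathsf a,\dots,\mathsf b$ to it alternately, $j-1$ times in all. This gives a positive $j$-test $\beta\in\mathcal N_j$. Then $\eta_j=\mathsf c(\beta)$ holds in $L_{2j}$. Under the valuation above, $y/x=E$, so $\beta=1$ and $\eta_j=E$. ∎

## 6. Locality

For a point $p\in[0,m]$, put $\partial p=\min(p,m-p)$. Given a valuation $u$ in $L_\infty$ and a valuation $\bar u$ in $L_m$ or $L_m^+$, put
$$\varepsilon_p(\psi)=[p\in\bar u(\psi)]-[p\in u(\psi)]\in\{-1,0,1\}.$$
We use the following observation repeatedly.

**(∗)** For an integer $r\ge0$, the region $\{p:\partial p\ge r\}$ contains the endpoints of each of its edges. So products, joins and meets on this region are computed from their arguments on this region, by the same monotone rules in both algebras.

**Lemma 6.** *If $\varphi\in\mathcal H_j$ fails in $L_\infty$, then it fails in $L_m^+$ for every $m\ge j$.*

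*Proof.* Given $u$ and a sign $\sigma=\pm1$, define $\bar u$ in $L_m^+$ as follows. On $[0,m]$, each variable has the same points as under $u$.

- If $\sigma=-1$, the same holds at the two caps.
- If $\sigma=+1$, a variable contains a cap exactly when it contains the adjacent vertex.

Put $\sigma_n=(-1)^{n-1}\sigma$. We prove three statements for all $n\ge1$ and all points $p\in[0,m]$.

- $(P_n)$ For $\psi\in\mathcal P_n$: $\varepsilon_p(\psi)=0$ if $\partial p\ge n-1$.
- $(N_n)$ For $\psi\in\mathcal N_n$: $\varepsilon_p(\psi)=0$ if $\partial p>n-1$, and $\sigma_n\varepsilon_p(\psi)\ge0$ if $\partial p\ge n-\frac32$.
- $(Q_n)$ For $\psi\in\mathcal P_{n+1}$: $\sigma_n\varepsilon_p(\psi)\ge0$ if $\partial p\ge n-1$.

*Base.* $(P_1)$ follows from (∗). For $(N_1)$, it suffices to treat $\psi=W\backslash Z/W'$, where $W,W'$ are products of variables and $Z$ is a variable or $0$. The set $\langle p\rangle$ is the same in both algebras. Moreover, $p\in\psi$ if and only if
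$$q\in W\langle p\rangle W'\ \Longrightarrow\ q\in Z\qquad\text{for all }q\in\langle p\rangle. \tag{4}$$
For $q\in[0,m]$ this condition is the same in both algebras, by (∗). Any other $q\in\langle p\rangle$ is a cap of $L_m^+$, and then $p$ is a vertex with $\partial p=0$.

If $\sigma=+1$, the condition at such a cap in $L_m^+$ repeats the condition at $p$. So $\varepsilon_p(\psi)\ge0$. If $\sigma=-1$ and (4) fails at this $q$ in $L_\infty$, then $q$ lies in every factor but not in $Z$. So (4) also fails in $L_m^+$, and $\varepsilon_p(\psi)\le0$. This proves $(N_1)$.

*From $(P_n)$ and $(N_n)$ to $(P_{n+1})$ and $(Q_n)$.* Both conclusions hold for the generators $\mathcal P_n\cup\mathcal N_n\cup\{1\}$. By (∗), they are preserved by products and joins.

*From these four statements to $(N_{n+1})$.* We must show that $\varepsilon_p=0$ when $\partial p>n$, and that $-\sigma_n\varepsilon_p\ge0$ when $\partial p\ge n-\frac12$. The generators $\mathcal P_n\cup\mathcal N_n\cup\{0\}$ have $\varepsilon_p=0$ throughout the latter region. Meets preserve both assertions.

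Consider $\psi/\chi$, where $\psi$ satisfies both assertions and $\chi\in\mathcal P_{n+1}$. Let $\partial p\ge n-\frac12$. If $p$ is a vertex, then $\partial p\ge n\ge1$, so no cap is adjacent to it. By (E) and (V), membership of $p$ in $\psi/\chi$ is given by the same rule in both algebras. This rule is

- monotone in $\psi$, which is read only at points with $\partial\ge n-\frac12$;
- antitone in $\chi$, which is read only at points with $\partial\ge n-1$.

So $(Q_n)$ gives $-\sigma_n\varepsilon_p(\psi/\chi)\ge0$. If $\partial p>n$, then $\psi$ is read only where $\partial>n$, and $\chi$ only where $\partial\ge n$. So $(P_{n+1})$ gives $\varepsilon_p(\psi/\chi)=0$. The case $\chi\backslash\psi$ is symmetric. This completes the induction.

*Conclusion.* Let $n\ge1$. Suppose $\varphi\in\mathcal P_{n+1}=\mathcal H_{2n-2}$ fails in $L_\infty$, and $m\ge2n-2$. After translating, we may assume that $u(\varphi)$ omits the vertex $p=n-1$. Here $\partial p=n-1$. Choose $\sigma$ with $\sigma_n=-1$. By $(Q_n)$, $\bar u(\varphi)$ also omits $p$.

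Suppose $\varphi\in\mathcal N_{n+1}=\mathcal H_{2n-1}$ fails in $L_\infty$, and $m\ge2n-1$. For some conjunct $W\backslash Z/W'$ of its normal form, there is a point $p\in u(WW')$ outside $u(Z)$. Translate so that $p\in\{n-1,n-\frac12\}$. Then $\partial p\ge n-1$. Choose $\sigma$ with $\sigma_n=+1$. Then $p\in\bar u(WW')$ by $(Q_n)$. Also $p\notin\bar u(Z)$, by $(P_n)$ or because $Z=0$. So $\bar u$ refutes $\varphi$. ∎

**Lemma 7.** *If a canonical formula of depth $d$ fails in $L_\infty$, then it fails in $L_m$ for every $m\ge2d+2$.*

*Proof.* Given $u$, let $\bar u$ restrict the value of each variable to $[0,m]$. For $r\in\{0,\frac12,1,\dots\}$, call $\psi$ *$r$-exact* if $\varepsilon_p(\psi)=0$ whenever $\partial p\ge r$.

Variables and constants are $0$-exact. Meets and joins preserve $r$-exactness. Products preserve it for integer $r$, by (∗). By (E) and (V), a residual of two $r$-exact formulas is $(r+\frac12)$-exact.

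Both sides of every inequality of the diagram are therefore $\frac12$-exact. So $\Gamma$ and $\Gamma_{0,k}$ are $1$-exact. If $f$ is $r$-exact for an integer $r$, then $\Box f$ is $(r+1)$-exact. Hence $\Gamma_{d,k}$ is $(d+1)$-exact.

Suppose $u(\Gamma_{d,k})\not\subseteq u(X_s)$. Since $k\ge2$, every edge of $u(\Gamma_{d,k})$ has an endpoint in that set. So some vertex witnesses the non-inclusion. Translate it to $d+1$. By exactness, it also witnesses $\bar u(\Gamma_{d,k})\not\subseteq\bar u(X_s)$. ∎

## 7. Proofs of Theorems C and D

All path algebras belong to $\mathsf U\subseteq\mathsf V$.

**Proof of Theorem D.** Suppose $\Phi\subseteq\mathcal H_0\cup\dots\cup\mathcal H_{m-1}$ is equivalent to $\varphi_m$ over $\mathsf V$. By Lemma 5, $L^+_{m-1}\models\Phi$. By Lemma 6, $L_\infty\models\Phi$. Hence $L_\infty\models\varphi_m$. But $\varphi_m$ fails in the subalgebra $\mathbf C$, a contradiction. ∎

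**Proof of Theorem C.** (1) Put $j=n-1$. Suppose $\eta_j\in\mathcal N_n$ is equivalent over $\mathsf V$ to a set $\Phi$ of canonical formulas of depth at most $j-1$. By Lemma 5, $L_{2j}\models\Phi$. By Lemma 7, $L_\infty\models\Phi$. This contradicts the failure of $\eta_j$ in $\mathbf C$.

(2) Suppose $\Phi$ is such a set. Each $L_m^+$ validates $\varphi_{m+1}$, so none of its quotients contains $\mathbf C$. Thus $L_m^+\models\Phi$ for all $m$. Every formula lies in some $\mathcal H_j$, so Lemma 6 gives $L_\infty\models\Phi$, and hence $\mathbf C\models\Phi$. But $\mathbf C$ is a subdirectly irreducible quotient of itself, so it must refute $\Phi$. ∎

Since $\mathcal N_{n-1}\subseteq\mathcal N_n$, Theorem C also shows that for even $n\ge4$ the depth in Theorem A is within one of optimal. I do not determine the exact value in that case.
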